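\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\CP{\mathbb{CP}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\sloppy

\title{Conformally K\"ahler Einstein-Maxwell Metrics:\\ Classification and Non-Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun showed that each K\"ahler class on a Hirzebruch surface contains a metric
conformal to a solution of the Einstein-Maxwell equations, and counted the
$\mathbf U(2)$-invariant solutions. We remove the symmetry hypothesis, and list
all the solutions in every K\"ahler class on every Hirzebruch surface. We then
show that the existence theorem does not extend to all smooth toric surfaces:
some of these have open sets of K\"ahler classes that contain no solution at all.
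\end{abstract}

A Riemannian metric $h$ on an oriented $4$-manifold is called
{\em Einstein-Maxwell} if its Ricci tensor $r$ satisfies
$$[r+F\circ F]_0=0$$
for some closed and co-closed $2$-form $F$, where $[~]_0$ denotes the trace-free
part. Given a K\"ahler class $\Omega$ on a compact complex surface $(M,J)$, we
will use the phrase {\em solution in $\Omega$} for an Einstein-Maxwell metric
$h=f^{-2}g$, where $g$ is a K\"ahler metric in $\Omega$ and $f$ is a positive
function. Two solutions will be identified if they differ by a biholomorphism and
a constant factor. We count the metrics $h$, because different solutions can share
the same $g$; see \cite{ktf}.

The basic examples live on the Hirzebruch surfaces
$\Sigma_k=\mathbb P(\mathcal O\oplus\mathcal O(k))$. Let $\mathcal F$ be a fiber
of $\Sigma_k\to\CP_1$, and let $\mathcal C_\pm$ be the standard sections, with
$\mathcal C_\pm^2=\pm k$. A K\"ahler class is determined up to scale by the
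positive numbers
$$\lambda_\pm=\frac{\Omega(\mathcal C_\pm)}{\Omega(\mathcal F)},
\qquad \lambda_+=\lambda_-+k.$$
LeBrun \cite{leb} constructed a $\mathbf U(2)$-invariant solution in every
K\"ahler class. He proved that there is only one invariant solution, except that
there are three when $k=1$ and $\lambda_+/\lambda_->9$, and he asked whether
uniqueness survives without the symmetry assumption.

The answer has been known in low degree. The solutions on $\Sigma_0$ are classified
in \cite{leb0,am,lah}. Futaki and Ono \cite{fo} found additional candidates for the
conformal factor when $1\le k\le4$. Viza de Souza \cite{vds} proved that these
come from actual solutions, and completed the classification on $\Sigma_1$. He left
open whether the list is complete for $k=2,3,4$, and did not treat $k\geq5$. Our
first result settles every case.

\begin{main}\label{count}
Let $\Omega$ be any K\"ahler class on $\Sigma_k$, where $k\geq1$. With no
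assumption of symmetry, the number of solutions in $\Omega$ is exactly
$$\begin{cases}
3 & \text{if } \sqrt{\lambda_-}+\sqrt{\lambda_+}<\sqrt2,\\
2 & \text{if } 1/\sqrt{\lambda_-}+1/\sqrt{\lambda_+}<\sqrt2,\\
1 & \text{otherwise.}
\end{cases}$$
All of these are LeBrun's $\mathbf U(2)$-invariant metrics, except for one
solution in the second case.
\end{main}

The first inequality is just the condition $k=1$, $\lambda_+/\lambda_->9$. The
second holds on every $\Sigma_k$ once the fibers are small enough, so uniqueness
fails on every one of these surfaces. The extra solution can be written in closed
form.

\begin{main}\label{explicit}
Suppose that $k\geq1$ and $1/\sqrt{\lambda_-}+1/\sqrt{\lambda_+}<\sqrt2$. Set
$\Lambda=\lambda_-+\lambda_+$, $m=\lambda_-\lambda_+$, and
$$\mathcal A(r)=16m^2(r-\Lambda)^2-(r^2-k^2)^2,\qquad
\mathcal B(z)=(k^2-z^2)(16m^2+k^2-z^2).$$
On the region $|z|<k$, $|r-2m|<\sqrt{4m^2-4m\Lambda+k^2}$, consider the metric
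$$h=(r^2-z^2)\left[\frac{dr^2}{\mathcal A}+\frac{dz^2}{\mathcal B}\right]
+\frac{\mathcal A\,(dt_1+z^2dt_2)^2+\mathcal B\,(dt_1+r^2dt_2)^2}{r^2-z^2}.$$
For a suitable lattice of periods of $(t_1,t_2)$, this extends to a solution in
$\Omega$ on $\Sigma_k$ which is not $\mathbf U(2)$-invariant. Its scalar curvature
and volume satisfy
$$s_hV_h^{1/2}=4\pi\sqrt{24-6/\lambda_--6/\lambda_+}.$$
\end{main}

The local form of $h$ is classical. It is a Riemannian Kerr-Newman-de Sitter
metric \cite{carter}, and is ambitoric in the sense of \cite{acg}; compact metrics
of this type were studied by Chru\'sciel and H\"orzinger \cite{ch1,ch2}. What we
add is the exact range of K\"ahler classes for all $k$, and the proof that nothing
else occurs.

It is natural to hope that LeBrun's existence theorem holds on every smooth toric
surface. Non-existence is known on certain ruled surfaces of higher genus
\cite{ktf,amt} and on certain toric orbifolds \cite{am}. On a smooth toric surface,
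however, the conformal factor ranges over a two-parameter family, and one only
needs a single member of that family to work. Nevertheless, the hope is false.

\begin{main}\label{none}
For every sufficiently large $N$, there is a smooth projective toric surface $M_N$
with $b_2=4N+2$, and a non-empty open set of K\"ahler classes on $M_N$, such that
no K\"ahler metric in any of these classes is conformal to an Einstein-Maxwell
metric.
\end{main}

Since the set is open, it contains rational classes. Our proof gives no explicit
value of $N$, and we do not know the smallest Betti number of a toric surface on
which existence can fail.

\section{Toric Generalities}

Let $(M,J)$ be a smooth compact toric surface, with torus $\RR^2/2\pi\ZZ^2$. A
K\"ahler class determines a moment polygon $P\subset\RR^2$. Let $\sigma$ be lattice
length on $\partial P$, so that an edge $e$ corresponds to a curve of area
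$2\pi\sigma(e)$. In action-angle coordinates, an invariant K\"ahler metric $g$ is
described by the Gram matrix $\mathbf H=(H_{ij})$ of the generators of the torus.
By \cite[Proposition 1]{acgt}, such a metric extends smoothly to $M$ iff
$\mathbf H$ is smooth on $P$, is positive definite along the interior of each
face, and satisfies
\begin{equation}\label{bc}
\mathbf H(n,\cdot)=0,\qquad d\mathbf H(n,n)=2n
\end{equation}
along each edge, where $n$ is the primitive inward normal. If $f$ is a positive
affine function on $P$, then \cite{am} the scalar curvature of $h=f^{-2}g$ is
$s_h=-f^5\sum\partial_i\partial_j(f^{-3}H_{ij})$. Integration by parts thus gives
\begin{equation}\label{parts}
2\int_{\partial P}\frac{\varphi}{f^3}\,d\sigma-\int_P\frac{s_h\varphi}{f^5}\,dx\,dy
=\int_P\frac{\langle\mathbf H,\operatorname{Hess}\varphi\rangle}{f^3}\,dx\,dy
\end{equation}
for any smooth $\varphi$. When $s_h$ is constant, $h$ is Einstein-Maxwell
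\cite{leb0}.

The following notation makes sense for any convex polygon $P$ and any non-zero
finite measure $\sigma$ on its boundary. Set
$$S_j=\int_{\partial P}f^{-j}d\sigma,\qquad W_j=\int_Pf^{-j}dx\,dy,$$
and introduce the probability measures
$$\nu=f^{-2}\sigma/S_2,\qquad \mu=f^{-4}dx\,dy/W_4.$$

\begin{defn}
A positive affine function $f$ on $P$ will be called {\em semistable} if
$\int(\varphi/f)\,d\nu\geq\int(\varphi/f)\,d\mu$ for every convex function
$\varphi$ on $\RR^2$.
\end{defn}

Equality must then hold for affine $\varphi$. As in \cite{fo}, this says that $f$
is a critical point of the scale-invariant function $S_2^2/W_4$. In particular,
taking $\varphi=1$, a semistable $f$ satisfies
\begin{equation}\label{balance}
S_3W_4=S_2W_5.
\end{equation}

The next proposition collects the known results that we will need.

\begin{prop}\label{reduce}
Let $h=f^{-2}g$ be a solution in $\Omega$ on a smooth toric surface. After applying
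a biholomorphism, $g$ is torus-invariant and $f$ is a semistable affine function
on $P$. Moreover, $s_hV_h^{1/2}=4\pi S_2/\sqrt{W_4}$, and any two solutions with the
same affine function $f$ differ by a biholomorphism.
\end{prop}
\begin{proof}
Since $b_+=1$, the self-dual part $F^+$ is a constant multiple of the K\"ahler form
of $g$. The trace-free Ricci tensor $-2F^+\circ F^-$ of $h$ is therefore
$J$-invariant. By the conformal change formula, so is the Hessian of $f$, and hence
$J\nabla f$ is a Killing field of $g$. The Einstein-Maxwell equations also force
$s_h$ to be constant. In this situation, a theorem of Lahdili \cite[Theorem 1]{lah}
and Futaki-Ono \cite{fo2} asserts that $g$ is invariant under a maximal compact
torus of automorphisms whose Lie algebra contains $J\nabla f$. Maximal tori are
conjugate, so we may take this to be the given torus, and $f$ is then affine.

Taking $\varphi=f$ in \eqref{parts} gives $s_h=2S_2/W_4$, while $V_h=4\pi^2W_4$.
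The right side of \eqref{parts} is non-negative for smooth convex $\varphi$, and
semistability follows by approximation. The last assertion is
\cite[Theorem 3]{am}.
\end{proof}

\section{Solutions on Hirzebruch Surfaces}\label{construct}

Rescale $\Omega$ so that the moment polygon of $\Sigma_k$ is the trapezoid
$$P=\{0\le y\le1,\ 0\le x\le\lambda_-+ky\}.$$
With $\Lambda$ and $m$ as in Theorem \ref{explicit}, we have $\Lambda^2=k^2+4m$.
We also have
\begin{equation}\label{range}
\frac1{\sqrt{\lambda_-}}+\frac1{\sqrt{\lambda_+}}<\sqrt2
\quad\Longleftrightarrow\quad 2m-k>\sqrt{8m\lambda_-}.
\end{equation}
Indeed, the right side rearranges to $(\sqrt2-\lambda_+^{-1/2})^2>1/\lambda_-$,
and $\lambda_+>\lambda_-$.

\begin{prop}\label{exists}
If \eqref{range} holds, the metric $h$ of Theorem \ref{explicit} extends to a
solution in $\Omega$, for which $f$ is non-constant on every edge of $P$.
\end{prop}
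\begin{proof}
Set $D=4m^2-4m\Lambda+k^2=(2m-k)^2-8m\lambda_-$ and $r_\pm=2m\pm\sqrt D$. By
\eqref{range}, $D>0$ and $r_->k$. The numbers $r_\pm$ are the roots of
$r^2-k^2=4m(r-\Lambda)$, so
$$\mathcal A=(r_+-r)(r-r_-)\left[r^2-k^2+4m(r-\Lambda)\right].$$
The last factor is positive on $[r_-,r_+]$, because $4m(r-\Lambda)\geq r^2-k^2>0$
there. Thus $h$ is positive definite on the given region. We record that
$$\mathcal A'(r_\pm)=\mp16m\sqrt D\,(r_\pm-\Lambda),\quad
\mathcal B'(\pm k)=\mp32km^2,\quad (r_+-\Lambda)(r_--\Lambda)=4m.$$
The standard formula for metrics of this form \cite{carter,acg} gives
$$s_h=-\frac{\mathcal A''(r)+\mathcal B''(z)}{r^2-z^2}=12.$$

Now put $f=1/(r+z)$ and $g=f^2h$. Define an orthogonal almost-complex structure by
$$J\frac{dr}{\mathcal A}=\frac{dt_1+z^2dt_2}{r^2-z^2},\qquad
J\frac{dz}{\mathcal B}=\frac{dt_1+r^2dt_2}{r^2-z^2}.$$
This is integrable, since it sends the closed forms
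$r^2dr/\mathcal A-z^2dz/\mathcal B$ and $dz/\mathcal B-dr/\mathcal A$ to $dt_1$ and
$dt_2$. The associated $2$-form of $g$ is $dx_1\wedge dt_1+dx_2\wedge dt_2$, where
$$x_1=-\frac1{r+z},\qquad x_2=\frac{rz}{r+z}.$$
Hence $g$ is a toric K\"ahler metric, and $f=-x_1$ is affine in the momenta.

For a real constant $\rho$, consider the affine function
$$\mathcal L_\rho=\rho^2x_1-x_2+\rho=\frac{(r-\rho)(\rho-z)}{r+z}.$$
Since $r>|z|$, the momenta map the closed rectangle $[r_-,r_+]\times[-k,k]$
diffeomorphically onto the quadrilateral bounded by the zero lines of
$\mathcal L_{r_\pm}$ and $\mathcal L_{\pm k}$. The matrix $\mathbf H$ is smooth
there, and is positive definite along the interior of each face. The Killing field
with Hamiltonian $\mathcal L_\rho$ has squared length
$$\frac{\mathcal A\,(\rho^2-z^2)^2+\mathcal B\,(\rho^2-r^2)^2}{(r^2-z^2)(r+z)^2}.$$
Up to $O(\mathcal L_\rho^2)$, this equals $\mathcal A'(\rho)\mathcal L_\rho$ near an
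edge $r=\rho$, and $-\mathcal B'(\rho)\mathcal L_\rho$ near an edge $z=\rho$. Thus
\eqref{bc} holds with the normals taken to be the differentials of
$$\ell_\pm=\frac{2\mathcal L_{r_\pm}}{\mathcal A'(r_\pm)},\qquad
\ell_0=\frac{\mathcal L_k}{16km^2},\qquad \ell_1=-\frac{\mathcal L_{-k}}{16km^2}.$$
Because $\mathcal L_{r_\pm}=\mathcal L_k+2\lambda_-+(r_\pm-\Lambda)(4mx_1+1)$, we
find that
$$\ell_0+\ell_1=\frac1{8m^2},\qquad \ell_++\ell_-=k\ell_0+\frac{\lambda_-}{8m^2}.$$
So if we multiply $g$ by $8m^2$, and use the momenta
$(x,y)=8m^2(\ell_-,\ell_0)$ with their conjugate angles, the quadrilateral becomes
$P$ with its primitive normals. The rescaled metric therefore extends to a K\"ahler
metric in $\Omega$ on $\Sigma_k$. Since $s_h$ is constant, $h$ is a solution.
Finally, $f=1/(r+z)$ is visibly non-constant on each edge.
\end{proof}

\section{Classification of the Solutions}

By Proposition \ref{reduce}, the list of solutions is limited by the list of
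critical points of $S_2^2/W_4$. Write a positive affine function on the trapezoid
as
$$f=(1-y)p+yq+d\,(2x-\lambda_--ky).$$
Its values at the vertices are $p\pm d\lambda_-$ and $q\pm d\lambda_+$; let $\Pi$
be their product. The lattice reflection $x\mapsto\lambda_-+ky-x$ of $P$ changes
the sign of $d$, and is induced by a biholomorphism of $\Sigma_k$.

Set $G=pq+md^2$ and $K=\lambda_+p+\lambda_-q$. The products of the vertex values
along the two non-horizontal edges are $G\pm dK$. Direct integration gives
\begin{align*}
S_2&=\frac1{G-dK}+\frac1{G+dK}+\frac{\lambda_-}{p^2-d^2\lambda_-^2}
+\frac{\lambda_+}{q^2-d^2\lambda_+^2},\\
W_4&=\frac1{12d}\left[\frac{p+q-d\Lambda}{(G-dK)^2}
-\frac{p+q+d\Lambda}{(G+dK)^2}\right].
\end{align*}
Clearing denominators, we obtain formulas which also hold when $d=0$:
\begin{equation}\label{sw}
\begin{aligned}
\Pi S_2&=(p+q)K-(\Lambda-2)G,\\
6\Pi^2W_4&=2(p+q)GK-\Lambda(G^2+d^2K^2).
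\end{aligned}
\end{equation}

\begin{lem}\label{sym}
Each critical point with $d=0$ comes from one of LeBrun's solutions. Up to scale,
there are three such points if $\sqrt{\lambda_-}+\sqrt{\lambda_+}<\sqrt2$, and
otherwise there is one.
\end{lem}
\begin{proof}
Since $S_2^2/W_4$ is even in $d$, we need only vary $\zeta=q/p$. By \eqref{sw},
$$\frac{S_2^2}{W_4}=\frac{6(\xi+2)^2}{2\xi+\Lambda},\qquad\text{where}\quad
\xi=\frac{\lambda_+}{\zeta}+\lambda_-\zeta\geq2\sqrt m.$$
So $\zeta$ is critical iff $\zeta=\sqrt{\lambda_+/\lambda_-}$ or $\xi=2-\Lambda$.
The second equation contributes two further points exactly when
$2-\Lambda>2\sqrt m$, which is the stated inequality. This forces $k=1$, and the
equation then reads $\lambda_+/\lambda_-=\zeta(\zeta+3)/(\zeta-1)$. These are
precisely the ratios $\zeta=f(\mathcal C_+)/f(\mathcal C_-)$ for which solutions are
constructed in \cite[\S4]{leb}.
\end{proof}

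For the remaining critical points, the useful observation is that dividing out by
the reflection makes $\Pi S_2$ linear and $\Pi^2W_4$ quadratic.

\begin{lem}\label{asym}
Up to scale and reflection, there is at most one critical point with $d\neq0$. If
there is one, then \eqref{range} holds, and $S_2^2/W_4=24-6\Lambda/m$ there.
\end{lem}
\begin{proof}
Scale $f$ so that $K=\Lambda$, and write $p=1+\lambda_-\tau$,
$q=1-\lambda_+\tau$. On the region $d>0$, we can use
$$u=1-m(d^2-\tau^2),\qquad v=k+2m\tau$$
as coordinates. We have $p+q=2-k\tau$ and $G=p+q-u$, so \eqref{sw} becomes
\begin{align*}
m\Pi S_2&=\mathcal N:=\Lambda^2-kv+m(\Lambda-2)u,\\
6m\Pi^2W_4/\Lambda&=\mathcal Q:=\Lambda^2u-v^2-mu^2.
\end{align*}
Thus $S_2^2/W_4=6\mathcal N^2/(m\Lambda\mathcal Q)$. With
$\rho=\mathcal Q/\mathcal N$, the critical point equations are
$$v=k\rho,\qquad \Lambda^2-2mu=2m(\Lambda-2)\rho.$$
Substituting these into $\mathcal Q=\rho\mathcal N$ gives $u=2\rho$. Hence
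$$\rho=\frac\Lambda{2m},\qquad u=\frac\Lambda m,\qquad v=\frac{k\Lambda}{2m}.$$
This proves uniqueness, and the critical value is
$12\mathcal N/\Lambda^2=24-6\Lambda/m$. At this point,
$$q=\frac{\Lambda-v}{2\lambda_-}=\frac{\Lambda(2m-k)}{4m\lambda_-},\qquad
q^2-d^2\lambda_+^2=\frac{\lambda_+u-v}{\lambda_-}=\frac{\Lambda^2}{2m\lambda_-}.$$
Since $q>0$ and $d\neq0$, we must have $q>\Lambda/\sqrt{2m\lambda_-}$, which is
\eqref{range}.
\end{proof}

By Proposition \ref{reduce} and Lemma \ref{sym}, the solutions with $d=0$ are
exactly LeBrun's, and they are distinguished from each other by $\zeta$. By
Propositions \ref{reduce} and \ref{exists} and Lemma \ref{asym}, there is one
solution with $d\neq0$ when \eqref{range} holds, and none otherwise. For this
solution the critical points of $f$ on $\Sigma_k$ are isolated, so it is not
equivalent to a $\mathbf U(2)$-invariant one. The two inequalities in Theorem
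\ref{count} exclude each other, as the product of their left sides is at least $4$.
Theorem \ref{count} follows. Theorem \ref{explicit} follows too, since Lemma
\ref{asym} and Proposition \ref{reduce} supply the value of $s_hV_h^{1/2}$.

\section{Toric Surfaces without Solutions}

To prove Theorem \ref{none}, it suffices to construct moment polygons which carry
no semistable $f$. We will first find a square with point masses at its corners
that has this property. We will then approximate it by moment polygons; the device
of concentrating lattice length near the corners goes back to Donaldson's unstable
examples \cite{don}. Most of the work lies in excluding functions $f$ which nearly
vanish somewhere on the boundary. Our main tool for this is the following.

\begin{lem}\label{cap}
Let $f$ be semistable, and let $\ell$ be an affine function. Suppose that
$\max_P(\ell/f)=M_+>0$, and that $\ell/f\geq-M_-$ on $P$, where $M_-\geq0$. Then
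$$\nu\{\ell>0\}\geq\frac14\left(\frac{M_+}{M_++M_-}\right)^3.$$
In particular, $\nu(e)\le3/4$ for every closed edge $e$.
\end{lem}
\begin{proof}
Place the origin inside $P$, and make the projective change of coordinates
$(x,y)\mapsto(x,y)/f$, as in \cite{ac}. Then $P$ remains convex, $\ell/f$ becomes
affine, and $\mu$ acquires a positive affine density, proportional to $1/f$.
Shrink $P$ by a factor $\theta\in(0,1)$ towards a maximum point of $\ell/f$. The
image has $\mu$-measure at least $\theta^3$, and on it
$\ell/f\geq M_+-\theta(M_++M_-)$. Semistability with $\varphi=\max(\ell,0)$ now gives
$$M_+\,\nu\{\ell>0\}\geq\int\frac\varphi f\,d\mu
\geq\int_0^{M_+}\left(\frac{M_+-s}{M_++M_-}\right)^3ds
=\frac{M_+^4}{4(M_++M_-)^3}.$$
For the last claim, choose $\ell\geq0$ vanishing on $e$, and take $M_-=0$.
\end{proof}

\begin{lem}\label{square}
Let $Q$ be a square, and let $\sigma_0$ consist of point masses $2,5,2,5$ at its
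successive corners. There is an $\varepsilon\in(0,1)$ such that
$(Q,\sigma_0+\sigma')$ carries no semistable function, for any positive measure
$\sigma'$ on $\partial Q$ of mass at most $8\varepsilon$.
\end{lem}
\begin{proof}
First suppose that $\sigma'=0$. Take $Q=\{|x|+|y|\le1\}$, with mass $2$ at
$(\pm1,0)$ and mass $5$ at $(0,\pm1)$. For $f=1+ax+by$, set $U=1/(1-a^2)$ and
$V=1/(1-b^2)$. Then
$$S_2=4(2U^2-U)+10(2V^2-V),\qquad W_4=\tfrac23\,UV(2U+2V-1).$$
The operator $U\partial_U+V\partial_V$ gives more than $4$ when applied to
$\log S_2^2$, and less than $4$ when applied to $\log W_4$. So there is no critical
point with $ab\neq0$. A critical point with $a\neq0=b$, or with $b\neq0=a$, would
respectively satisfy
$$16U^3+12U^2-22U-5=0\quad\text{or}\quad 40V^3+30V^2-13V-2=0,$$
and neither cubic has a root in $[1,\infty)$. The only critical point is thus
$f=1$. But this is not semistable, because
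$$\int|x|\,d\nu=\frac27<\frac13=\int|x|\,d\mu.$$

Now suppose that $f_i$ is semistable for $\sigma_0+\sigma_i'$, where the mass of
$\sigma'_i$ tends to $0$. We may assume that $\max f_i=1$, and that $f_i\to f\geq0$.
If $f>0$ on $Q$, then $f$ is semistable for $\sigma_0$, which is impossible.
Otherwise, the zeros of $f$ lie on a single side. Since $f_i$ attains its minimum
at a corner, the $\nu_i$-measure of this side tends to $1$. This contradicts Lemma
\ref{cap}.
\end{proof}

Fix such an $\varepsilon$. Let $M_N$ be the toric surface whose fan is spanned by
the vectors
$$(1,0),\ (1,1),\ \ldots,\ (1,N)$$
and their rotations through multiples of $\pi/2$. Consecutive vectors have
determinant $1$, so $M_N$ is smooth, with $b_2=4N+2$. Prescribe the following
lattice lengths for the edges with these inward normals:
\begin{itemize}
\item $2$ for $\pm(1,0)$, and $5$ for $\pm(0,1)$;
\item $\varepsilon/N$ for $(1,j)$, $0<j<N$, and its rotations;
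\item $\varepsilon$ for $(1,N)$ and its rotations.
\end{itemize}
By central symmetry, these edges close up to form a moment polygon. Let
$\mathcal U_N$ be the non-empty open set of K\"ahler classes for which every edge
length is within relative error less than $1/N$ of the prescribed one.

\begin{prop}\label{nosemi}
If $N$ is sufficiently large, no class in $\mathcal U_N$ has a moment polygon
which carries a semistable function.
\end{prop}

We need one more ingredient, a quantitative form of a classical inequality of
Berwald type.

\begin{lem}\label{berwald}
Let $\Phi$ be a piecewise linear convex function on a compact interval $C$, with
minimum value $1$. Let $C'$ be one of the two subintervals into which a minimum
point divides $C$, and assume that it has positive length. Then
$I_j=\int_C\Phi^{-j}$ satisfies
$$4I_3^2-3I_2I_4\geq\Big(\int_{C'}\Phi^{-2}\Big)^{10}
\Big(\int_{C'}\Phi^{-3/4}\Big)^{-8}.$$
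\end{lem}
\begin{proof}
On either subinterval, the length of $\{\Phi\le s\}$ is a bounded, concave,
piecewise linear function of $s\geq1$. It is therefore a finite sum of the
corresponding functions for linear models, each of which rises from $1$ to some
$1/u\geq1$ over an interval of some length $l$. For such a model,
$$\int\Phi^{-2}=lu,\quad 2\int\Phi^{-3}=lu(1+u),\quad
3\int\Phi^{-4}=lu(1+u+u^2),$$
and $\int\Phi^{-3/4}\geq lu^{3/4}$. Let $\varpi$ be the measure on $(0,1]$ with a
mass $lu$ at $u$ for each model, and let $\varpi'$ be the part coming from $C'$. In
terms of the moments $\varpi_i=\int u^id\varpi$,
$$4I_3^2-3I_2I_4=\varpi_1^2+\varpi_0(\varpi_1-\varpi_2)
\geq\Big(\int u\,d\varpi'\Big)^2.$$
Now use H\"older's inequality
$(\int d\varpi')^5\le(\int u\,d\varpi')(\int u^{-1/4}d\varpi')^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nosemi}]
Suppose that there are polygons $P$ and semistable functions $f$ for a sequence
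$N\to\infty$. We will pass to subsequences without comment. The constants implicit
in $\lesssim$, $\asymp$ and $O$, and the positive constants $c$, are independent of
$N$. Normalize
$$f=ax+by+\text{const},\qquad\max(|a|,|b|)=1,$$
and set $t=\min_Pf$. We are free to rotate through $\pi/2$, since the resulting
interchange of the lengths $2$ and $5$ will play no role.

Let $L$, $E$ and $B$ be the edges with normals $(1,0)$, $(1,N)$ and $(0,1)$, and
let $\Gamma$ be the chain of $N-1$ short edges joining $L$ to $E$. Set
$$C=L\cup\Gamma\cup E,\qquad Z=C\cup B.$$
Choose the origin so that $x=0$ on $L$ and $y=0$ on $B$. Then $C$ is a graph over an
interval $0\le y\le Y$, where $Y\asymp1$, and $d\sigma=dy$ on $C$. Beyond $L$, the
boundary continues with an edge of direction $(1,N)$ and length $\asymp1$. Beyond
$B$, it continues with edges of direction $(1,j)$, $0<j<N$, each of length
$\asymp1/N$. Lengths and slopes along $\partial P$ are always measured using
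$\sigma$. For $X\subset\partial P$, write $[X]=\int_Xf^{-2}d\sigma$. Thus an edge of
length $l$ with end values $f_1,f_2$ contributes $l/(f_1f_2)$.

\medskip\noindent{\bf Step 1: $t=o(N)$.}
When shrunk by the factor $3\varepsilon N/2$, the polygons converge to the unit
square. Carried along with them, the measures $\sigma$ converge to a measure
$\sigma_0+\sigma'$ as in Lemma \ref{square}. The oscillation of $f$ is $\asymp N$.
If $t\gtrsim N$, then $f/\max f$ would converge to a positive semistable function
on the square, which is impossible.

\medskip\noindent{\bf Step 2: $t\to0$.}
Suppose that $t\gtrsim1$, and rotate so that $|a|\le b=1$. Then $f\le t+O(1)$ on
$L$ if $a\geq0$, and on $B$ if $a<0$. Hence $S_2\gtrsim t^{-2}$. The range of $x$
on $P$ exceeds its range on $Z$ by $O(1)$, so $f\geq t+y-O(1)$, and thus
$f\gtrsim t+y$. For $\eta\gtrsim1$, the part of $\partial P\setminus Z$ below height
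$\eta$ has length $\lesssim\sqrt{\eta/N}$. Summing over dyadic heights gives
$$[\partial P\setminus Z]\lesssim t^{-2}\sqrt{t/N}=o(S_2).$$
But for $\ell=y-Y$ we have $M_+\gtrsim1$, $M_-\lesssim1$, and $\ell\le0$ on $Z$.
This contradicts Lemma \ref{cap}.

\medskip\noindent{\bf Step 3: a test at a vertex.}
Suppose that $f$ attains its minimum at a vertex where edges $e$ and $e'$ meet.
Let $\alpha,\beta>0$ be its slopes along these edges, and let $p,p'$ be its values
at their far ends. We claim that the conditions
\begin{equation}\label{vertex}
\begin{gathered}
\alpha\asymp\beta,\qquad \tau:=t/\min(p,p')\to0,\\
[\partial P\setminus(e\cup e')]\le\Big(\frac12+o(1)\Big)
\Big(\frac1{\alpha p}+\frac1{\beta p'}\Big)
\end{gathered}
\end{equation}
are contradictory. Indeed, in lattice coordinates at the vertex, $P$ lies in the
positive quadrant, and agrees with it where $f\le\min(p,p')$. Setting
$\gamma=\alpha^{-1}+\beta^{-1}$, we therefore have
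$$W_4\geq\frac{1-O(\tau^2)}{6\alpha\beta t^2},\quad
W_5\le\frac1{12\alpha\beta t^3},\quad
S_3\geq\frac{(1-\tau^2)\gamma}{2t^2},\quad
S_2\le\frac{(1-c\tau)\gamma}t.$$
For the last estimate we used $[e]=1/(\alpha t)-1/(\alpha p)$, its analogue for
$e'$, and \eqref{vertex}. Thus $S_3W_4>S_2W_5$ for large $N$, contrary to
\eqref{balance}.

\medskip
For the rest of the proof, rotate so that $a,b\geq0$. As we travel from $L$ towards
$B$, the slope of $f$ is $aj-b$ on the edge with normal $(1,j)$, and is $a$ on $B$.
Let
$$\delta=aN-b$$
be the slope on $E$, and let $q$ and $q'$ be the values of $f$ at $\Gamma\cap E$ and
$E\cap B$. Past either end of $Z$, the function $f$ increases with slope at least
$1$ for a length $\gtrsim1$, and $f\gtrsim1$ on the rest of the boundary. Hence
\begin{equation}\label{tail}
[\partial P\setminus Z]\lesssim1+\frac1{t+b}+\frac1{q'+a}.
\end{equation}

\medskip\noindent{\bf Step 4: $\delta/t\to+\infty$.}
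Suppose instead that $\delta\le O(t)$, where $\delta$ may be negative. Then $b=1$
and $aN=1+\delta$. At distance $r$ from $E$ along $\Gamma$, we have
$$f\geq q-\delta r+c(1+\delta)r^2.$$
If $\delta\le0$, then $q'=t$. If $\delta>0$, the minimum lies on $\Gamma$, so
$q\le t+O(\delta^2)$. In either case,
$$q'\asymp t,\qquad q\asymp t+|\delta|,\qquad f\gtrsim q+r^2\ \text{ on }\Gamma,$$
and $f\gtrsim1$ on $L$. Using \eqref{tail}, we obtain
\begin{equation}\label{eb}
\begin{gathered}
{}[E]\asymp\frac1{tq},\qquad[B]\asymp\frac1{t(t+a)},\\
[\partial P\setminus(E\cup B)]\lesssim q^{-3/2}+1+\frac1{t+a}.
\end{gathered}
\end{equation}
So $\nu(E\cup B)\to1$. By Lemma \ref{cap}, $[E]\asymp[B]$, which means that
$t+|\delta|\asymp t+a$. In particular, $\delta\to0$ and $a\asymp1/N$.

Suppose that $t\gtrsim a$. Let $w=x+Ny+\text{const}$ vanish on $E$, so that
$f=q'-\delta y+aw$. The function $\ell=w-\sigma(B)$ is non-positive on $E\cup B$,
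and we may take $M_-\lesssim1/t\lesssim N$. On $L$ we have $\ell\asymp N$ and
$f\lesssim1$, so $M_+\gtrsim N$. This contradicts Lemma \ref{cap}.

Suppose instead that $t=o(a)$. Then $\delta<0$ and $|\delta|\asymp a$. The minimum
is at $E\cap B$, and the slopes and far end values on these two edges are all
$\asymp a$. By \eqref{eb}, the rest of the boundary contributes
$O(a^{-3/2})=o(a^{-2})$. Thus \eqref{vertex} holds, which is again a contradiction.

\medskip
We now know that $\delta>0$. Hence $\kappa:=aN\geq1$, $q'\gtrsim\delta$, and the
minimum is attained at a vertex $v$ of $\Gamma$, possibly an endpoint.

We also have $b/t\to\infty$. For if $b\lesssim t$, then $a=1$ and $v=L\cap\Gamma$.
This gives $[L]\asymp t^{-2}$, whereas the rest of the boundary contributes
$O(1/t)$, contrary to Lemma \ref{cap}.

Set $I_j=\int_Cf^{-j}dy$. Each of the two arcs into which $v$ divides $C$ has
length $\gtrsim1$, and the slope of $f$ away from $v$ is at most $b$ on one and at
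most $\delta$ on the other. Together with \eqref{tail}, this shows that
\begin{equation}\label{main}
I_j\gtrsim t^{1-j}\Big(\frac1b+\frac1\delta\Big),\qquad
[\partial P\setminus C]\lesssim\frac1{\delta^2}+\frac1b=o(I_2).
\end{equation}

\medskip\noindent{\bf Step 5: $t\gtrsim a/N$.}
Suppose that $t=o(a/N)$. Let $e$ and $e'$ be the edges at $v$, with $e$ on the side
of $L$, and use the notation of Step 3. Then $\alpha+\beta=a$, $\alpha\le b$ and
$\beta\le\delta$. Both edges have length $\gtrsim1/N$. The part of $C$ beyond $e$
has slope at least $\alpha+a$, and so contributes at most $1/((\alpha+a)p)$; the
same applies to $e'$. If $\alpha=o(a)$, then
$$[e]=\frac1{t(\alpha+t/\sigma(e))}\gg\frac1{at}\gtrsim[C\setminus e],$$
contrary to \eqref{main} and Lemma \ref{cap}. The same argument applies to $\beta$,
so $\alpha\asymp\beta\asymp a$, and hence $\tau\to0$. Since $\alpha+a\geq2\alpha$
and $\beta+a\geq2\beta$,
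$$[C\setminus(e\cup e')]\le\frac12\Big(\frac1{\alpha p}+\frac1{\beta p'}\Big).$$
At least one of $e$ and $e'$ is a short edge, so the right side is $\gtrsim N/a^2$.
On the other hand, $[\partial P\setminus C]\lesssim a^{-2}$ by \eqref{main}. Thus
\eqref{vertex} holds, and this is a contradiction.

\medskip\noindent{\bf Step 6: conclusion.}
The $i^{\rm th}$ edge of $\Gamma$, counting from $v$ in either direction, has slope
between $(i-1)a$ and $ia$. So at distance $r$ from $v$ along $\Gamma$,
$$c\kappa r^2-O(ar)\le f-t\le O(\kappa r^2+ar).$$
Step 5 tells us that $a^2\lesssim t\kappa$, and therefore $f\asymp t+\kappa r^2$ on
$\Gamma$. Set $\varrho=\sqrt{t/\kappa}$, which tends to $0$. Of the two arcs into
which $v$ divides $C$, let $C'$ be one containing at least half the edges of
$\Gamma$. Then $f\gtrsim\kappa$ on $C'\setminus\Gamma$, and so $\Phi=f/t$ satisfies
$$\int_{C'}\Phi^{-2}\asymp\varrho,\qquad\int_{C'}\Phi^{-3/4}\lesssim\varrho,\qquad
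\int_\Gamma\Phi^{-2}\lesssim\varrho.$$
The only part of $C$ outside $C'\cup\Gamma$ is a single edge. By \eqref{main} and
Lemma \ref{cap}, it follows that
$\int_C\Phi^{-4}\le\int_C\Phi^{-2}\lesssim\varrho$. Lemma \ref{berwald} now yields
\begin{equation}\label{gap}
4I_3^2\geq(3+c)I_2I_4.
\end{equation}

Finally, integrate along horizontal lines. If $f_L(y)$ and $f_R(y)$ are the values
of $f$ on the left and right boundaries of $P$, then
$$(j-1)aW_j=\int\left(f_L^{1-j}-f_R^{1-j}\right)dy.$$
For $y\le Y$, we have $f_R\geq q'\gtrsim\delta$. For $y\geq Y$, we have
$f_L\gtrsim b(1+y-Y)$. Since $t/b$ and $t/\delta$ tend to $0$, \eqref{main} gives
\begin{align*}
3aW_4&\geq I_3-O(\delta^{-3})=(1-o(1))I_3,\\
4aW_5&\le I_4+O(b^{-4})=(1+o(1))I_4.
\end{align*}
We also have $S_3\geq I_3$ and $S_2=(1+o(1))I_2$. Hence, by \eqref{gap},
$$\frac{S_3W_4}{S_2W_5}\geq(1-o(1))\frac{4I_3^2}{3I_2I_4}>1$$
for large $N$. This contradicts \eqref{balance}, and completes the proof.
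\end{proof}

Theorem \ref{none} now follows from Propositions \ref{reduce} and \ref{nosemi}.

\end{document}
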